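# High-Dimensional Semiparametric Selection Models: Oracle Rates and Root-$n$ Inference from a First Stage with Any Polynomial Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the sample selection model in which the errors are independent of the regressors, their joint distribution is unknown, and both equations may have more regressors than observations. Existing theory for root-$n$ inference requires the selection equation to be estimated at about the rate $n^{-1/4}$ or faster. We show that, for every integer $m\ge1$, a first-stage error of smaller order than $n^{-1/(2m+2)}$ is enough, provided the error distribution is smooth and satisfies a rank condition of order $m$. Normal errors satisfy this condition for every $m$. A procedure built from convex programs then estimates a $k_2$-sparse vector of $p\ge n$ main-equation coefficients at the rate $\sqrt{k_2\log p/n}$, and gives root-$n$ confidence intervals when $k_2\log p=o(\sqrt n)$. These are the scalings of the sparse linear model without selection. The selection equation may have $n^{1-\varepsilon}$ relevant regressors, or be nonparametric with any positive degree of smoothness. We also find the efficiency bound for a first stage of which only the accuracy is known. It is a step function of the first-stage rate, and the procedure comes arbitrarily close to it. Finally, we exhibit a smooth error distribution for which the rank condition fails and the rate $n^{-1/4}$ is necessary.

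## 1 Introduction

Since Heckman (1979), the standard correction for sample selection has had two steps. The researcher first estimates who is selected, and then controls for that estimate in the equation of interest. With rich data the first step is often the harder one, because participation can depend on many variables in a way that economic theory leaves open. It is therefore important to know how much of the first-stage error must be passed on to the coefficients of interest.

In the existing theory a good deal is passed on. For the semiparametric model with a $k_1$-sparse selection equation in $d$ regressors and a $k_2$-sparse main equation in $p$ regressors, Zhu (2014) obtains the $l_2$-error bound
$$\sqrt{\frac{k_2\log p}{n}}+|\beta^*|_1\sqrt{\frac{k_1k_2\log d}{n}},\tag{1}$$
and leaves a general theory of inference open. The classical root-$n$ results need an accurate first stage (Ahn and Powell, 1993; Das, Newey and Vella, 2003; Newey, 2009; Mammen, Rothe and Schienle, 2016). Orthogonal moments replace the first-stage error by its square, which leads to the requirement $o(n^{-1/4})$ (Chernozhukov et al., 2018; Pan and Zhang, 2024; see also Wu et al., 2026). Cattaneo, Jansson and Ma (2019) treat the boundary case of $O(\sqrt n)$ first-stage regressors. We know of no root-$n$ result for the semiparametric selection model beyond this boundary.

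This paper considers the model
$$y_{1i}=\mathbb I\{h^*(w_i)+\epsilon_{1i}>0\},\qquad y_{2i}=y_{1i}(x_i^T\beta^*+\epsilon_{2i}),\qquad(\epsilon_{1i},\epsilon_{2i})\perp w_i,\tag{2}$$
where $w_i$ collects all regressors and $x_i\in\mathbb R^p$ is a known function of $w_i$. The index $h^*$ and the error distribution are unknown. Independence is the assumption of Heckman's model. It is stronger than the conditional mean restriction of Zhu (2014), and it is the usual justification for that restriction. Writing $\delta$ for the first-stage error, the main results are as follows.

1. Under a rank condition of order $m$ and $\delta\le n^{-1/(2m+2)}$, the second term in (1) can be removed altogether (Theorem 4.1).
2. If $\delta=o(n^{-1/(2m+2)})$ and $k_2\log(p\vee n)=o(\sqrt n)$, every coefficient has an asymptotically normal root-$n$ estimator (Theorem 4.2). No condition on the smallest coefficient or on the sparsity of an inverse covariance matrix is needed.
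3. If $n^{-1/(2m)}\ll\delta\ll n^{-1/(2m+2)}$ and nothing else is known about $h^*$, the efficiency bound is the inverse of an explicit matrix $I_m$ (Theorems 4.3 and 4.4). When $I_m=0$, root-$n$ estimation is impossible.

The reason is that an error in the index affects only the units on the margin of participation, whereas an error in $\beta^*$ shifts the residuals of all selected units. The conditional mean confounds these two effects at second order. The conditional distribution usually separates them at every order.

The closest earlier work is on higher-order orthogonality, a notion due to Mackey, Syrgkanis and Zadik (2018). Jin, Mackey and Syrgkanis (2025) develop it for the partially linear model with independent treatment noise. Bonhomme, Jochmans and Weidner (2024), building on Small and McLeish (1989) and Waterman and Lindsay (1996), obtain it by projecting a score off the derivatives of a *known* likelihood. Our information measure is based on that projection. Bonhomme, Jochmans, Newey and Weidner (2026) treat moment models by using several observations that share one nuisance value. The methods of Robins et al. (2008) use a series approximation to the nuisance function. Related expansions for small measurement errors appear in Chesher (1991) and Evdokimov and Zeleneev (2023).

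In model (2) the likelihood is an unknown function of an index that is never observed, and the first-stage error has no assumed structure. The main new step is to learn an orthogonal score of arbitrary order in this situation. We move all derivatives from the unknown likelihood onto the weight function being chosen. The resulting conditions can be checked with local averages, and their errors form a triangular system.

Section 2 states the assumptions and Section 3 describes the procedures. Section 4 presents the theoretical results and Section 5 concludes. The main proofs are in Appendix I and the technical lemmas are in Appendix II.

## 2 Identification assumptions

**Notation.** The $l_q$-norm is written $|\cdot|_q$, and $\mathbf e_j$ is the $j$th unit vector. Fix an integer $m\ge1$ and put
$$b=n^{-\frac1{2m+2}},\quad K=\lceil b^{-1/2}\rceil,\quad H=K\Big\lceil\frac{\log n}{Kb}\Big\rceil,\quad\lambda_0=\sqrt{\frac{\log(p\vee n)}n},\quad\rho=\sqrt{k_2}\,\lambda_0 .$$
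Divide $[0,1]$ into $K$ equal *bins* $B$ and into $H$ equal *cells* $\mathcal C$. Each bin is a union of cells. Let $\mathcal U=[-1,2]$, and let $C_0$ be a constant.

**Assumption 2.1** (Sampling and sparsity): The data are i.i.d. from (2), the errors have a joint density $f$, and $\beta^*$ has at most $k_2\ge1$ non-zero components.

**Assumption 2.2** (First stage): A nonrandom function $\hat h$ is available. With $s_i=\hat h(w_i)$ and $u_i=h^*(w_i)$, we have $s_i\in[0,1]$ and $|s_i-u_i|\le\delta$ almost surely.

**Assumption 2.3** (Design): We have $|x_i|_\infty\le C_0$. For every cell $\mathcal C$ and unit vector $t$,
$$\mathbb P(s_i\in\mathcal C)\ge\frac1{C_0H},\qquad\mathbb E\big[e^{(t^Tx_i)^2/C_0}\mid s_i\in\mathcal C\big]\le2,\qquad\operatorname{Var}(t^Tx_i\mid s_i\in\mathcal C)\ge\frac1{C_0}.$$

**Remark.** In applications $\hat h$ comes from an independent sample, and one keeps the observations whose estimated index lies in a fixed interval. Corollary 4.5 verifies the two assumptions in this way. The variance condition is the exclusion restriction. As usual, the intercept is absorbed in $\epsilon_2$.

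Let $z_i(\beta)=y_{2i}-x_i^T\beta$ if $y_{1i}=1$, and let $z_i(\beta)$ be a symbol $\dagger$ otherwise. Given $w_i$, the residual $z_i=z_i(\beta^*)$ has density $q(\cdot,u_i)$ with respect to Lebesgue measure plus a unit mass at $\dagger$, where
$$q(e,u)=\int_{-u}^\infty f(e_1,e)\,de_1,\qquad F(u)=\int q(e,u)\,de,\qquad q(\dagger,u)=1-F(u).$$
Put $\dot q(e,u)=-\partial_eq(e,u)$ and $\dot q(\dagger,u)=0$. Integrals in $dz$ include $\dagger$.

**Definition 2.1** (Information of order $m$). Let
$$\iota_m(u)=\min_{c\in\mathbb R^m}\int\frac{\big(\dot q(z,u)-\sum_{l=1}^mc_l\,\partial_u^lq(z,u)\big)^2}{q(z,u)}\,dz,\tag{3}$$
and let $\iota_0(u)=\int\dot q^2/q\,dz$. Thus $\iota_0\ge\iota_1\ge\iota_2\ge\cdots$.

**Definition 2.2** (Regular and informative distributions). The error distribution is *regular* if the following hold: $q$ is infinitely differentiable on $\mathbb R\times\mathcal U$, with $q>0$ and $\partial_uq>0$ there; $F(2)<1$; $|\epsilon_2|$ has an exponential moment; and for every $l\ge0$,
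$$\int\sup_{|t|\le1,\,u\in\mathcal U}\frac{(\partial_u^lq(e+t,u))^2+(\partial_eq(e+t,u))^2}{q(e,-1)}\,de<\infty.\tag{4}$$
A regular distribution is *$m$-informative* if $\iota_m>0$ on $\mathcal U$ and the span of $q(\cdot,u),\dots,\partial_u^mq(\cdot,u)$ has the same dimension for all $u\in\mathcal U$.

**Remark.** The dimension is lower semicontinuous in $u$, so it is always constant on some subinterval. The substantive requirement is the rank condition $\iota_m>0$. It is unaffected by a smooth reparametrization of the index, and its failure is exceptional. Indeed, the derivatives $\partial_u^lq(\cdot,u)$, $l\ge1$, depend only on $f$ near the line $e_1=-u$. The function $q(\cdot,u)$ also contains the outcome density of the units away from that line, which is unrestricted. Given the former, $\iota_m(u)=0$ confines the latter to a family with at most $m$ parameters.

The procedure uses finitely many transformations of the residual. List the functions $1$, $\cos(te)$ and $\sin(te)$, for positive rational $t$, as $\phi_1,\phi_2,\dots$, and set $\phi_r(\dagger)=0$. For a fixed $J$ let $\Psi=(1,\phi_1,\dots,\phi_J)^T$, with $\Psi'(\dagger)=0$. Define
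$$G(u)=\int\Psi q\,dz,\qquad\Gamma(u)=\int\Psi'q\,dz=\int\Psi\dot q\,dz,\qquad S(u)=\int\Psi\Psi^Tq\,dz .$$
For a fixed $A$, let $\mathcal A$ be the Sobolev ball of functions $a:\mathcal U\to\mathbb R^{J+1}$ with $\sum_{l=0}^{3m+3}\int_{\mathcal U}|a^{(l)}|_2^2\le A^2$. We look for a solution of
$$a^{(l)}(u)^TG(u)=0\quad(0\le l\le m),\qquad a(u)^T\Gamma(u)=1.\tag{5}$$
Differentiating the products $(a^{(i)})^TG^{(r)}$ and using induction on $i+r$ shows that, on any interval, the first group of equations is equivalent to
$$a(u)^TG^{(l)}(u)=0\quad(0\le l\le m).\tag{6}$$

**Assumption 2.4** (Errors):

(a) $\mathbb Ee^{|\epsilon_2|/C_0}\le2$ and $F(-1)\ge1/C_0$. For $u\in\mathcal U$, the function $q(\cdot,u)$ is absolutely continuous and $\iota_0(u)\le C_0$. The function $q(e,\cdot)$ has $2m+2$ continuous derivatives, and $\int(1+|e|)\sup_{u\in\mathcal U}|\partial_u^lq(e,u)|\,de\le C_0$ for $l\le2m+2$.

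(b) Some $a^*\in\mathcal A$ satisfies each equation in (5) on $\mathcal U$ up to an error of $\sqrt{\log n/n}$.

**Proposition 2.1:**

(a) An $m$-informative distribution satisfies Assumption 2.4 for every large $J$, with suitable $A$ and $C_0$ and with no error in (5).

(b) Let $f_2$ be the density of $\epsilon_2$. Suppose the distribution is regular and $\sup_e|\partial_u^lq(e,u)|/f_2(e)<\infty$ for all $l\ge1$. If $q(e,u)/\mathbb P(\epsilon_2>e)$ or $q(e,u)/\mathbb P(\epsilon_2<e)$ is unbounded in $e$, then $\iota_m(u)>0$ for every $m$.

(c) Every regular distribution is $1$-informative. Every nonsingular bivariate normal distribution is $m$-informative for every $m$.

(d) There is a regular distribution with $\iota_2\equiv0$.

**Remark.** The proof is in Section A.6. Part (b) concerns outcomes with a tail lighter than exponential along which selection does not vanish. D'Haultfœuille and Maurel (2013) use the tail of the outcome for identification in a related way.

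## 3 Estimation procedures

Each step uses its own fold of the sample. Fix $\varpi\in(0,1)$. The *main fold* has $\lfloor(1-\varpi)n\rfloor$ observations. The rest of the sample is divided equally among the other folds, whose number depends only on $m$.

Within a fold of size $N$, let $\mathbb E_N$ denote the average and $\mathbb E_B$ the average over $s_i\in B$. Write $|v|_N^2=\mathbb E_Nv_i^2$, and let $\mathcal C(i)$ and $B(i)$ be the cell and bin of $s_i$. Set $T=4m$, $\lambda_1=C_1\lambda_0$ and $\lambda_2=C_2\lambda_0$. Empty averages and infeasible programs return zero.

### 3.1 The multi-stage estimator of the linear coefficients

**Projected Lasso.** Given responses $Y_i$, we remove a function of the estimated index, following Robinson (1988) and Zhu (2014), by solving
$$\min_{\beta\in\mathbb R^p,\ \alpha\in\mathbb R^H}\ \tfrac12\mathbb E_N\big(Y_i-x_i^T\beta-\alpha_{\mathcal C(i)}\big)^2+\lambda_1|\beta|_1.\tag{7}$$

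**Estimating the weight function.** Given a current estimate $\tilde\beta$, write $\tilde z_i=z_i(\tilde\beta)$ and define
$$Z_B(t)=\mathbb E_B\big[\mathbb I\{s_i\ge t\}\Psi(\tilde z_i)\big],\qquad\hat R_{l,B}(a)=a^{(l)}(0)^TZ_B(0)+\int_0^1a^{(l+1)}(t)^TZ_B(t)\,dt.\tag{8}$$
Here $\hat R_{l,B}(a)$ equals $\mathbb E_B[a^{(l)}(s_i)^T\Psi(\tilde z_i)]$. We use the form (8) because $Z_B$ will later be replaced by a corrected version. Let
$$\hat\gamma_B(a)=\mathbb E_B[a(s_i)^T\Psi'(\tilde z_i)],\qquad\hat Q(a)=\mathbb E_N\big[(a(s_i)^T\Psi(\tilde z_i))^2\big].$$
With $\omega_0=Kb$ and $\omega_l=b^l$ for $l\ge1$, the violation of (5) is measured by
$$\mathcal L(a)=\max_B\Big\{\sum_{l=0}^m\omega_l|\hat R_{l,B}(a)|+\omega_0\big(|\hat\gamma_B(a)-1|-K^{-1}\big)_+\Big\}.$$
We take
$$\hat a\in\arg\min_{a\in\mathcal A}\big\{\hat Q(a)+\sqrt n\,\mathcal L(a)\big\},\qquad\hat\sigma_B^2=\mathbb E_B\big[(\hat a(s_i)^T\Psi(\tilde z_i))^2\big].\tag{9}$$
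The objective is convex and depends on $O(n)$ bounded linear functionals of $a$. Restricting $a$ to the span of their representers gives a convex program in $O(n)$ variables.

**The estimator.** Start from the solution of (7) with $Y_i=y_{2i}$, computed on the selected observations of one fold. Then repeat the following $T$ times. Compute $\hat a$ from (9) on a new fold, and update $\tilde\beta$ by solving (7) on all observations of another new fold, with
$$Y_i=x_i^T\tilde\beta+\hat a(s_i)^T\Psi(\tilde z_i).\tag{10}$$
The final value is $\hat\beta$.

### 3.2 Confidence intervals

From now on $\tilde\beta=\hat\beta$. Let $\operatorname{soft}(c;\lambda)$ be the vector with entries $\operatorname{sign}(c_j)(|c_j|-\lambda)_+$.

**Estimating $c^T(\beta^*-\hat\beta)$.** Take a vector $c$ and an output $(\hat a,\hat\sigma)$ of (9). Write $\psi_i=\hat a(s_i)^T\Psi(\tilde z_i)$ and $d_i=\hat a(s_i)^T\Psi'(\tilde z_i)$, and put $c_0=c$. For $t=1,\dots,T$, on a new fold, choose $v$ to minimize $\mathbb E_N[\hat\sigma^2_{B(i)}v_i^2]$ subject to
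$$\sum_{i:\,s_i\in\mathcal C}v_i=0\ \text{ for all }\mathcal C,\qquad|\mathbb E_Nv_ix_i-c_{t-1}|_\infty\le\lambda_1|c_{t-1}|_2,\qquad|v|_\infty\le n^{1/4}|c_{t-1}|_2.\tag{11}$$
This is a version of the program of Javanmard and Montanari (2014). Then set
$$D_t=\mathbb E_Nv_i\psi_i,\qquad c_t=\operatorname{soft}\big(c_{t-1}-\mathbb E_Nv_id_ix_i;\ \lambda_2|c_{t-1}|_2\big).\tag{12}$$
The output is $D(c)=\sum_{t=1}^TD_t$.

**Refining the weight function.** Let $\hat a_0$ solve (9) on a new fold. Given $\hat a_{\ell-1}$, take another new fold and subtract $D(c_{B,t,r})$ from the $r$th coordinate of $Z_B(t)$, where
$$c_{B,t,r}=\operatorname{soft}\big(\mathbb E_B[\mathbb I\{s_i\ge t\}\Psi'_r(\tilde z_i)x_i];\ \lambda_2\sqrt K\big).\tag{13}$$
There are $O(n)$ distinct vectors (13). For all of them, $D$ is computed with $\hat a_{\ell-1}$ on the same $T$ further folds. Let $\hat a_\ell$ solve (9) with the corrected $Z_B$, and continue until $\ell=T$.

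**The interval.** Compute $D(\mathbf e_j)$ with $\hat a_T$, using the main fold for $t=1$. With $v$ and $N$ referring to that fold, define
$$\check\beta_j=\hat\beta_j+D(\mathbf e_j),\qquad\widehat{\mathrm{se}}_j^{\,2}=N^{-1}\mathbb E_N[\hat\sigma^2_{B(i)}v_i^2].$$
The interval is $\check\beta_j$ plus or minus a normal quantile times $\widehat{\mathrm{se}}_j$.

## 4 Main theoretical results

Throughout, $C_1$ and then $C_2$ are chosen large enough in terms of $(m,J,A,C_0,\varpi)$. The positive constants $C$ and $\underline c$ depend only on these seven quantities and may change from line to line.

### 4.1 Upper bounds for the linear coefficients

**Theorem 4.1:** Suppose Assumptions 2.1–2.4 hold, $\delta\le n^{-1/(2m+2)}$, and $k_2\log(p\vee n)\le\underline c\,n$. Then, with probability at least $1-C/n$,
$$|\hat\beta-\beta^*|_2\le C\sqrt{\frac{k_2\log(p\vee n)}n},\qquad|\hat\beta-\beta^*|_1\le Ck_2\sqrt{\frac{\log(p\vee n)}n}.$$

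**Remark.** The proof is in Section A.2. Neither the first stage nor $|\beta^*|_1$ enters the bound. For $p\ge n$ and $k_2\le p^{1-\varepsilon}$, the $l_2$-rate is the minimax rate of the sparse linear model without selection (Raskutti, Wainwright and Yu, 2011).

### 4.2 Root-$n$ confidence intervals

**Theorem 4.2:** Consider any sequence of models that satisfy Assumptions 2.1–2.4 with common constants. Suppose $\delta=o(n^{-1/(2m+2)})$ and $k_2\log(p\vee n)=o(\sqrt n)$. Then, for any sequence of coordinates $j$,
$$(\check\beta_j-\beta_j^*)/\widehat{\mathrm{se}}_j\ \Rightarrow\ N(0,1),$$
and $\underline c\le\sqrt n\,\widehat{\mathrm{se}}_j\le C$ with probability tending to one.

**Remark.** The proof is in Section A.3. Since the sequence is arbitrary, coverage is uniform. The condition on $k_2$ matches the threshold found by Cai and Guo (2017) for the linear model with an unknown Gaussian design and no selection.

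### 4.3 Statistical efficiency via lower bounds

A slow first stage is paid for in variance. To find the price, we follow Balakrishnan, Kennedy and Wasserman (2023) and assume nothing about $h^*$ except its distance from $\hat h$.

Fix $p$, an atomless distribution of $w$, and a function $\hat h$ with values in $[0,1]$, such that Assumption 2.3 holds for all large $n$. Fix $\beta_0$ and a regular error density $f_0$, with associated functions $q_0$ and $\iota_m$. Define
$$I_m=\mathbb E\big[\iota_m(s)\operatorname{Var}(x\mid s)\big].$$
Let $t\in\mathbb R^p$, and let $g$ be infinitely differentiable with compact support in $\mathbb R\times(-1,2)$. Denote by $\mathcal P_n(t,g)$ the set of models (2) with
$$\beta^*=\beta_0+\frac t{\sqrt n},\qquad f(e_1,e)=f_0(e_1,e)+\frac{\partial_ug(e,-e_1)}{\sqrt n},\qquad\sup_w|h^*(w)-\hat h(w)|\le\delta_n .$$
For large $n$ this $f$ is a density, and $q=q_0+g/\sqrt n$. An estimator $\bar\beta_j$ is *locally regular* if $\sqrt n(\bar\beta_j-\beta_j^*)$ has the same limit distribution along every sequence of models in $\mathcal P_n(t,g)$, for all $(t,g)$.

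**Theorem 4.3:** Suppose $\delta_n\to0$ and $n^{1/(2m)}\delta_n\to\infty$.

(a) If $I_m$ is nonsingular, the limit distribution of any locally regular estimator has variance at least $(I_m^{-1})_{jj}$.

(b) If $I_m=0$, then for every $M$ there is a pair $(t,g)$ such that every estimator satisfies
$$\liminf_{n\to\infty}\ \sup_{\mathcal P_n(0,0)\cup\mathcal P_n(t,g)}\mathbb P\big(\sqrt n\,|\bar\beta_j-\beta^*_j|>M\big)\ge\tfrac13 .$$

**Theorem 4.4:** Suppose $f_0$ is $m$-informative and $\delta_n=o(n^{-1/(2m+2)})$. Then $I_m$ is nonsingular. For every $\varepsilon>0$, if $\varpi$ is small enough and $J$ and then $A$ are large enough, $\check\beta_j$ is locally regular with limit $N(0,V)$, where $V\le(I_m^{-1})_{jj}+\varepsilon$.

**Remarks on Theorems 4.3 and 4.4.** The proofs are in Sections A.4 and A.5. For $\delta_n=n^{-\kappa}$ with $\frac1{2m+2}<\kappa<\frac1{2m}$, the two theorems identify $I_m^{-1}$ as the exact efficiency bound. With normal errors the bound is finite on every step.

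For the distribution in Proposition 2.1(d), Theorem 4.3(b) shows that root-$n$ estimation is impossible once $\delta_n\gg n^{-1/4}$. So the rank condition cannot be dropped, and the familiar requirement $n^{-1/4}$ reflects such exceptional distributions. The lower bound does not apply to methods that exploit further structure in $h^*$.

### 4.4 Leading case examples

**Corollary 4.5:** Let Assumption 2.1 hold with an $m$-informative error distribution and $|x_i|_\infty\le C_0$. Suppose $u_i$ has a density on $\mathcal U$ that is bounded above and away from zero. Suppose the last two inequalities of Assumption 2.3 hold conditionally on $u_i=u$, for all $u\in\mathcal U$. Let $\hat h$ be computed from an independent sample, and suppose that for some $\kappa>1/(2m+2)$, with probability tending to one,
$$\mathbb P_w\big(|\hat h(w)-h^*(w)|>n^{-\kappa}\big)\le n^{-2}.\tag{14}$$
Apply the procedures to the observations with $\hat h(w_i)\in[0,1]$. Then, under the respective conditions on $k_2$, the bounds of Theorem 4.1 hold with probability tending to one, and the conclusions of Theorem 4.2 hold.

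The proof is in Section A.7. Two cases are of particular interest.

*A sparse linear index.* Let $h^*(w)=w^T\theta^*$ with sub-Gaussian $w$. Suppose $|\hat\theta-\theta^*|_2=O_p(\sqrt{k_1\log d/n})$, the usual rate of the $l_1$-penalized likelihood (Negahban et al., 2012). Then (14) holds if
$$k_1\log d\le n^{\frac m{m+1}-\varepsilon}$$
for some $\varepsilon>0$. First-order orthogonality requires $k_1\log d=o(\sqrt n)$. Any other estimator of $\theta^*$ with a polynomial rate can be used, with a suitable $m$.

*A nonparametric selection equation.* Take $h^*$ to be an affine function of the selection probability, and suppose that probability is Hölder of order $\alpha$ in $d$ variables. Under the usual design conditions it can be estimated uniformly at the rate $(\log n/n)^{\alpha/(2\alpha+d)}$ (Stone, 1982). Then (14) holds if $\alpha>d/(2m)$. With normal errors every $\alpha>0$ is therefore enough, although the procedure does not use normality.

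## 5 Conclusion

This paper shows that, with independent errors and outside an exceptional set of smooth error distributions, the accuracy of the first stage does not determine the rates in the main equation. Any polynomial first-stage rate gives the estimation rate and the inference threshold of the linear model without selection. The first-stage rate determines the asymptotic variance, through the matrices $I_m$.

The results are theoretical. The constants grow with $m$ and may be large, the procedure uses many folds, and the researcher must choose $m$ to suit the first stage. Its small-sample behavior has not been examined here.

## Appendix I: Main proofs

We may take $n$ large. An event holds *w.h.p.* if its probability, given the folds used earlier, is at least $1-Cn^{-3}$. Put $\tau=\sqrt{K\log n/n}$ and $\varepsilon_n=\delta/b+1/\log n$. We often use
$$b^{m+1}=n^{-1/2},\quad n^{-1/4}\le b,\quad\omega_l\le\omega_0,\quad b^{1/2}\le\omega_0\le2b^{1/2},\quad\tau\le b,\quad b^{1/2}\tau=o(n^{-1/2}).$$

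### A.1 The estimated weight function

For $a\in\mathcal A$ write $r_l=(a^{(l)})^TG$, $\gamma_a=a^T\Gamma$ and $\sigma_a^2=a^TSa$. By Sobolev embedding and Assumption 2.4(a), the functions $r_0,\dots,r_m$ have derivatives bounded by $C$ up to order $2m+2$. The functions $\gamma_a$ and $\sigma_a^2$ are $C$-Lipschitz. Let $\|\cdot\|$ be the supremum norm on $[-b,1+b]$. Expanding $a^{(l)}$ around $u$ gives the basic identity
$$a^{(l)}(s)^TG(u)=\sum_{k=0}^{m-l}\frac{(s-u)^k}{k!}\,r_{l+k}(u)+O(\delta^{m+1-l}),\qquad|s-u|\le\delta.\tag{A.1}$$

Fix $\tilde\beta$, and let $\Delta=\tilde\beta-\beta^*$ and $\eta=|\Delta|_2\le1$. W.h.p. the following event $\mathcal E$ occurs. Every bin contains at least $\underline c\,n/K$ observations, and for all $B$, all $t$ and all $\Xi\in\{\Psi,\Psi',\Psi\Psi^T\}$,
$$\mathbb E_B(x_i^T\Delta)^2\le C\eta^2,\qquad\big|\mathbb E_B\big[\mathbb I\{s_i\ge t\}\big(\Xi(z_i)-\mathbb E[\Xi(z_i)\mid w_i]\big)\big]\big|_\infty\le C\tau .$$
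The three claims follow from Chernoff's bound, from Bernstein's inequality given the cells, and from Hoeffding's inequality given the $w_i$ with a union bound over $O(n)$ index sets.

Say that $Z_B$ has *accuracy* $\vartheta$ if
$$\max_B\sup_t\big|Z_B(t)-\mathbb E_B[\mathbb I\{s_i\ge t\}G(u_i)]\big|_\infty\le\vartheta .$$
We have $|\Xi(\tilde z_i)-\Xi(z_i)|_\infty\le C|x_i^T\Delta|$. So on $\mathcal E$ the uncorrected $Z_B$ has accuracy $C(\tau+\eta)$. Moreover, for all $a\in\mathcal A$ and all $u$ within $b$ of $B$,
$$|\hat\gamma_B(a)-\mathbb E_B\gamma_a(u_i)|\le C(\tau+\eta+\delta),\qquad\big|\mathbb E_B(a(s_i)^T\Psi(\tilde z_i))^2-\sigma_a^2(u)\big|\le C(b^{1/2}+\eta).\tag{A.2}$$
The first bound follows by representing $a(s_i)$ as in (8). The second follows by replacing $a(s_i)$ with $a(u)$.

**Lemma A.1:** Suppose $\delta\le b$, the event $\mathcal E$ occurs, and the $Z_B$ used in (9) has accuracy $\vartheta\ge\tau$. Suppose also that $\eta\le\vartheta$ or $\eta\le b^{3/4}$. Put $\Lambda=n^{-1/2}+b^{1/2}\vartheta$, and let $r_l$ refer to $\hat a$. Then:

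(a) $\omega_l\|r_l\|\le C\Lambda$ for $0\le l\le m$.

(b) There are numbers $\alpha_{\mathcal C}$ with $|\hat a(s)^TG(u)-\alpha_{\mathcal C}|\le C\varepsilon_n\Lambda$ whenever $s\in\mathcal C$ and $|s-u|\le\delta$.

(c) $|\hat a(s)^T\Gamma(u)-1|\le C(b^{1/2}+\eta+\vartheta)$ for the same $s$ and $u$.

(d) $\hat Q(\hat a)\le\hat Q(a^*)+C(\delta/b+\sqrt{nb}\,\vartheta)$.

**Proof.** By (8), for all $a\in\mathcal A$,
$$\big|\hat R_{l,B}(a)-\mathbb E_B[a^{(l)}(s_i)^TG(u_i)]\big|\le C\vartheta.\tag{A.3}$$
With (A.1) and Assumption 2.4(b), this gives $|\hat R_{l,B}(a^*)|\le C(\vartheta+\delta^{m+1-l})$. Note that $\omega_l\delta^{m+1-l}\le2\delta b^m$.

By (A.2), $(|\hat\gamma_B(a^*)-1|-K^{-1})_+$ is at most $C\eta$, and it vanishes if $\eta\le b^{3/4}$. Hence
$$\mathcal L(a^*)\le C(b^{1/2}\vartheta+\delta b^m).$$
Comparing $\hat a$ with $a^*$ in (9) proves (d). Since $\hat Q(a^*)\le C$, it also gives $\mathcal L(\hat a)\le C\Lambda$.

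We prove (a) by downward induction on $l$, starting at $l=m$. By (A.1) and (A.3),
$$\omega_l|\mathbb E_Br_l(u_i)|\le\mathcal L(\hat a)+C\omega_l\Big(\vartheta+\delta^{m+1-l}+\sum_{k=1}^{m-l}\delta^k\|r_{l+k}\|\Big)\le C\Lambda,$$
where the last step uses $\omega_l\delta^k\le2\omega_{l+k}$ and the induction hypothesis. By continuity, $r_l$ takes the value $\mathbb E_Br_l(u_i)$ somewhere within $b$ of $B$. So every point of $[-b,1+b]$ is within $3/K$ of a point where $|r_l|\le C\Lambda/\omega_l$. Lemma B.1 with $M=2m+2$, together with $K^{-M}\le n^{-1/2}$, gives
$$\omega_l\big(\|r_l\|+K^{-1}\|r_l'\|\big)\le C\Lambda .$$
This proves (a). For $l=0$ it also gives $\|r_0'\|\le C\Lambda/b$.

For (b), identity (A.1) with $l=0$ and part (a) show that $|\hat a(s)^TG(u)-r_0(u)|\le C(\delta/b)\Lambda$. Let $\alpha_{\mathcal C}$ be the value of $r_0$ at the midpoint of $\mathcal C$. Then $|r_0(u)-\alpha_{\mathcal C}|\le C(\delta+H^{-1})\Lambda/b\le C\varepsilon_n\Lambda$.

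For (c), we have $|\hat\gamma_B(\hat a)-1|\le K^{-1}+C\Lambda/\omega_0\le C(b^{1/2}+\vartheta)$. Now apply (A.2) and the Lipschitz property of $\gamma_{\hat a}$ and $\hat a$. $\square$

### A.2 Theorem 4.1

**Proof.** Consider first the starting value. W.h.p. its fold contains at least $\underline c\,n$ selected observations. Given the cell, conditioning on selection multiplies the distribution of $w_i$ by a density between $1/C_0$ and $C_0$. So the last two inequalities of Assumption 2.3 persist with other constants.

On the selected sample, $y_{2i}=x_i^T\beta^*+g^*(u_i)+\xi_i$ with $g^*(u)=\int e\,q(e,u)\,de/F(u)$. By Assumption 2.4(a), $g^*$ is Lipschitz, and $\xi_i$ is conditionally centered and sub-exponential. Within a cell, $g^*(u_i)$ varies by at most $Cb$. Lemma B.3 therefore bounds the starting error by $\eta_0\le C(\rho+b)$.

Now consider an update from an estimate with error $\eta\le1$. Apply Lemma A.1 with $\vartheta=C(\tau+\eta)$, so that $\Lambda\le C(n^{-1/2}+b^{1/2}\eta)$. Since $\Psi''$ is bounded, the response (10) satisfies
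$$\mathbb E[Y_i\mid w_i]-x_i^T\beta^*=\hat a(s_i)^TG(u_i)+\big(1-\hat a(s_i)^T\Gamma(u_i)\big)x_i^T\Delta+O\big((x_i^T\Delta)^2\big).$$
Also $|Y_i-\mathbb E[Y_i\mid w_i]|\le C$. All moments of $x_i^T\Delta/\eta$ are bounded, so Markov's inequality for the sixth moment of a centered average gives
$$\mathbb E_N(x_i^T\Delta)^4\le C\eta^4\quad\text{w.h.p.}\tag{A.4}$$
By Lemma A.1(b) and (c), Lemma B.3 applies with $\bar\zeta\le C(n^{-1/2}+b^{1/2}\eta+\eta^2)$. The successive errors thus obey
$$\eta_{t+1}\le C(\rho+b^{1/2}\eta_t+\eta_t^2).$$
By induction, $\eta_t\le C(\rho+b^{1+t/2})$ for $t\le T$. The requirements $\eta_t\le1$ and $\bar\zeta\le1$ hold if $\underline c$ is small. For $t\ge2m$ we have $b^{1+t/2}\le n^{-1/2}\le\rho$, which proves the $l_2$-bound. In the last update $\bar\zeta\le C\rho$, so Lemma B.3 also gives the $l_1$-bound. $\square$

### A.3 Theorem 4.2

Work on the event of Theorem 4.1, with $\Delta=\hat\beta-\beta^*$. Then
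$$\eta\le C\rho,\qquad\lambda_0|\Delta|_1\le C\rho^2,\qquad\rho^2=o(n^{-1/2}).$$
In particular $\rho\le b$ and $\eta\le b^{3/4}$. We will use the identity
$$|c'|_2^2+\lambda|c'|_1=\tilde c^{\,T}c'\qquad\text{for }c'=\operatorname{soft}(\tilde c;\lambda).\tag{A.5}$$

**Lemma A.2:** Suppose $\hat a$ satisfies the conditions of Lemma A.1 with $\vartheta\le Cb$. Put $\psi_i^0=\hat a(s_i)^T\Psi(z_i)$ and $\xi_i=\psi_i^0-\mathbb E[\psi_i^0\mid w_i]$. For each fixed $c$, w.h.p.,
$$\big|D(c)+c^T\Delta-\mathbb E_Nv_i\xi_i\big|\le C|c|_2\Big(\rho^2+\varepsilon_n\Lambda+\sqrt{b\log n/n}\Big),\tag{A.6}$$
where the average refers to the fold $t=1$. Moreover, $|D(c)+c^T\Delta|\le C|c|_2(\sqrt{\log n/n}+\Lambda)$.

**Proof.** The Cauchy–Schwarz inequality gives $\gamma_{\hat a}^2\le\iota_0\sigma_{\hat a}^2$. By Lemma A.1(c) and (A.2), it follows that $1/(2C_0)\le\hat\sigma_B^2\le C$. The vector $c_{t-1}$ does not depend on the $t$th fold. So by Lemma B.4, w.h.p. the constraints (11) are feasible and $|v|_N\le C|c_{t-1}|_2$.

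We first show that the vectors $c_t$ shrink. Let $\bar d_i=\mathbb E[d_i\mid w_i]$, and write the vector thresholded in (12) as
$$\tilde c=(c_{t-1}-\mathbb E_Nv_ix_i)+\mathbb E_Nv_i(\bar d_i-d_i)x_i+\mathbb E_Nv_i(1-\bar d_i)x_i .$$
The weights $v$ are fixed given the $w_i$. By (11) and Hoeffding's inequality, the first two terms together have $l_\infty$-norm at most $(\lambda_1+C\lambda_0)|c_{t-1}|_2$ w.h.p. Also $\max_i|x_i^T\Delta|\le C\rho\sqrt{\log n}$ w.h.p., so $\max_i|1-\bar d_i|\le Cb^{1/2}$ by Lemma A.1(c). Using (A.5), the Cauchy–Schwarz inequality and the upper bound in Lemma B.2,
$$|c_t|_2^2+\lambda_2|c_{t-1}|_2|c_t|_1\le|c_{t-1}|_2\Big\{(\lambda_1+C\lambda_0)|c_t|_1+Cb^{1/2}\big(|c_t|_2+\lambda_0|c_t|_1\big)\Big\}.$$
For large $C_2$ the $l_1$-terms on the right are absorbed, and $|c_t|_2\le Cb^{1/2}|c_{t-1}|_2$.

Next, $\psi_i=\psi_i^0-d_ix_i^T\Delta+O((x_i^T\Delta)^2)$ and $|(\tilde c-c_t)^T\Delta|\le C\rho^2|c_{t-1}|_2$. With (A.4), these give
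$$D_t=\mathbb E_Nv_i\psi_i^0-(c_{t-1}-c_t)^T\Delta+O(\rho^2|c_{t-1}|_2).$$
The weights sum to zero in each cell, so Lemma A.1(b) gives $|\mathbb E_Nv_i(\psi_i^0-\xi_i)|\le C\varepsilon_n\Lambda|c_{t-1}|_2$. Hoeffding's inequality gives $|\mathbb E_Nv_i\xi_i|\le C|c_{t-1}|_2\sqrt{\log n/n}$ w.h.p. Now sum over $t$. The middle terms telescope, and $|c_T^T\Delta|\le Cb^{2m}\rho|c|_2\le Cb\,n^{-1/2}|c|_2$. Both claims follow. $\square$

**Proof of Theorem 4.2.** Let $\vartheta_\ell$ and $\Lambda_\ell$ be the quantities of Lemma A.1 for $\hat a_\ell$. Initially $\vartheta_0=C(\tau+\eta)\le Cb$ and $\Lambda_0\le Cb^{3/2}$.

Suppose $\vartheta_{\ell-1}\le Cb$, and let $c$ be one of the vectors (13). By (A.5), the bound on the bin counts, and Lemma B.2,
$$|c|_2^2+\lambda_2\sqrt K|c|_1\le C\,\mathbb E_B|x_i^Tc|\le C\sqrt K\big(|c|_2+\lambda_0|c|_1\big),$$
so $|c|_2\le C\sqrt K$. A Taylor expansion and the bound on $|\Delta|_1$ show that, on $\mathcal E$,
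$$\mathbb E_B\big[\mathbb I\{s_i\ge t\}\big(\Psi_r(z_i)-\Psi_r(\tilde z_i)\big)\big]=c^T\Delta+O(\sqrt K\rho^2).$$
Apply Lemma A.2 with a union bound over the $O(n)$ vectors (13). With probability at least $1-Cn^{-2}$, the corrected $Z_B$ has accuracy
$$\vartheta_\ell=C\sqrt K\big(\sqrt{\log n/n}+\Lambda_{\ell-1}\big).$$
Hence $\Lambda_\ell\le C(n^{-1/2}+b^{1/4}\Lambda_{\ell-1})$. By induction, $\vartheta_\ell\le Cb$ and $\Lambda_\ell\le C(n^{-1/2}+b^{3/2+\ell/4})$. Since $T=4m$, we have $\Lambda_{T-1}\le Cn^{-1/2}$, and therefore
$$\vartheta_T\le C\tau,\qquad\Lambda_T\le Cn^{-1/2}.\tag{A.7}$$

As $\varepsilon_n\to0$ and $\rho^2=o(n^{-1/2})$, bound (A.6) now gives
$$\check\beta_j-\beta_j^*=\mathbb E_Nv_i\xi_i+o_p(n^{-1/2}).$$
Condition on the earlier folds and on the $w_i$ of the main fold. The $\xi_i$ are then independent, centered and bounded. By (A.1), (A.2) and Lemma A.1(a), their variances are $\hat\sigma^2_{B(i)}+o(1)$ uniformly in $i$. Moreover, $1-\lambda_1\le\mathbb E_Nv_ix_{ij}\le C_0|v|_N$, so $\underline c\le|v|_N\le C$. This proves the bounds on $\widehat{\mathrm{se}}_j$. Finally, $|v|_\infty/(\sqrt N|v|_N)\le Cn^{-1/4}$, and the Berry–Esseen theorem completes the proof. $\square$

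### A.4 Theorem 4.3

**Proof.** *Step 1: a prior on $h^*$.* Choose polynomials $P_1,\dots,P_m$ with
$$\tfrac12\int_{-1}^1P_l(v)v^r\,dv=l!\,\mathbb I\{r=l\},\qquad0\le r\le m .$$
For bounded measurable functions $\nu_l(w)$, let $\mu_w$ have density
$$\tfrac12\Big\{1+\sum_{l=1}^mn^{-1/2}\delta_n^{-l}\nu_l(w)P_l(v)\Big\}\quad\text{on }[-1,1].$$
This is a probability density for large $n$, because $\sqrt n\delta_n^m\to\infty$.

Partition the space of $w$ into finitely many sets of probability at most $n^{-3}$, and attach an independent uniform variable to each set. Let $v(w)$ be the quantile function of $\mu_w$, evaluated at the variable of the set containing $w$. Then $h^*=\hat h+\delta_nv$ defines a prior on $\mathcal P_n(t,g)$.

Two of the $w_i$ share a set with probability at most $1/n$. So the mixture is within $1/n$, in total variation, of the i.i.d. law $\mathbb Q_1^n$ under which $z(\beta_0)$ has conditional density
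$$p_1(z\mid w)=\int\big(q_0+n^{-1/2}g\big)\big(z-x^Tt/\sqrt n,\ s+\delta_nv\big)\,\mu_w(dv).$$
Here $\dagger$ is not shifted, and $g(\dagger,u)=-\int g(e,u)\,de$. Define $p_0$ and $\mathbb Q_0^n$ in the same way, with $t$, $g$ and all $\nu_l$ equal to zero.

*Step 2: the divergence.* In the term containing $P_l$, expand $q_0$ in $\delta_nv$ to order $l$. The choice of $P_l$ gives, pointwise,
$$\sqrt n\,(p_1-p_0)\to W:=x^Tt\,\dot q_0(z,s)+g(z,s)+\sum_{l=1}^m\nu_l(w)\,\partial_u^lq_0(z,s).$$
The same expansion bounds $\sqrt n|p_1-p_0|$ on $\mathbb R$ by a constant times
$$\sup_{|t'|\le1,\,u\in\mathcal U}\Big\{|\partial_eq_0(e+t',u)|+\sum_{l\le m+1}|\partial_u^lq_0(e+t',u)|\Big\},$$
plus a bounded function with compact support. At $\dagger$ it is bounded by a constant. Also $p_0(e\mid w)\ge q_0(e,-1)$ and $p_0(\dagger\mid w)\ge1-F(2)$. By (4) and dominated convergence,
$$\chi^2(\mathbb Q_1^n,\mathbb Q_0^n)\to e^{\sigma^2}-1,\qquad\sigma^2=\mathbb E\int W^2/q_0(z,s)\,dz .$$

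*Step 3: the least favorable direction.* Let $\bar x(s)=\mathbb E[x\mid s]$, and let $c(u)$ be a measurable minimizer in (3). Take
$$\nu_l(w)=-c_l(s)\,(x-\bar x(s))^Tt\ \mathbb I\{|c(s)|_2\le R\}.$$
Choose $g$ close to $-\bar x(u)^Tt\,\dot q_0(e,u)$ in $L_2$ of the measure $q_0^{-1}\,de\,d\mathbb P_s(u)$. This is possible because smooth functions with compact support are dense in that space. The value of $g$ at $\dagger$ is then small in mean square too, by the Cauchy–Schwarz inequality and $\int\dot q_0\,de=0$. Since $\iota_0$ is bounded, for any $\varepsilon>0$ we can choose $R$ and $g$ so that $\sigma^2\le t^TI_mt+\varepsilon$.

*Step 4: conclusion.* Let $Y$ have the limit distribution of a locally regular estimator, with variance $V<\infty$. Convergence along every sequence implies convergence under the mixtures. So $\sqrt n(\bar\beta_j-\beta_{0j})$ converges to $Y$ under $\mathbb Q_0^n$ and to $Y+t_j$ under $\mathbb Q_1^n$. Write $[y]_M$ for $y$ clipped to $[-M,M]$. The Cauchy–Schwarz inequality gives, in the limit,
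$$\big(\mathbb E[Y+t_j]_M-\mathbb E[Y]_M\big)^2\le(e^{\sigma^2}-1)\operatorname{Var}([Y]_M)\le(e^{\sigma^2}-1)V .$$
Let $M\to\infty$ and $\varepsilon\to0$. Then replace $t$ by $\alpha t$ and let $\alpha\to0$. This yields $t_j^2\le V\,t^TI_mt$, and $t=I_m^{-1}\mathbf e_j$ proves (a).

For (b), take $t=3M\mathbf e_j$. Choose $\varepsilon$ so small that the two mixtures are eventually within $1/4$ in total variation. No value of the estimator is within $M/\sqrt n$ of both parameter values. So the two error probabilities sum to at least $3/4$. $\square$

### A.5 Theorem 4.4

**Lemma A.3:** Let the distribution be $m$-informative. For all large $J$ there is an infinitely differentiable solution $a^*$ of (5) on $\mathcal U$ such that, for each $u$, the vector $a^*(u)$ minimizes $a^TS(u)a$ subject to (6) and $a^T\Gamma(u)=1$. Writing $1/\iota_{m,J}(u)$ for the minimum, $\iota_{m,J}(u)\uparrow\iota_m(u)$ as $J\to\infty$.

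**Proof.** Work in $L_2(q(\cdot,u))$. Let $\mathcal V_u$ be the span of $\partial_u^lq/q$ for $0\le l\le m$, and let $\mathcal D_J$ be the span of the entries of $\Psi$. The union of the $\mathcal D_J$ is dense, by uniqueness of Fourier transforms. Since $\mathcal V_u$ has finite dimension, the union of the spaces $\mathcal D_J\cap\mathcal V_u^\perp$ is dense in $\mathcal V_u^\perp$. Let $\iota_{m,J}(u)$ be the squared norm of the projection of $\dot q/q$ on $\mathcal D_J\cap\mathcal V_u^\perp$. It increases to the squared distance from $\dot q/q$ to $\mathcal V_u$. That distance is $\iota_m(u)$, because $\dot q/q$ and the $\partial_u^lq/q$ with $l\ge1$ are orthogonal to constants.

By (4), the functions $G$, $\Gamma$ and $S$ are infinitely differentiable. Also $S$ is positive definite. The rank of $[G(u),\dots,G^{(m)}(u)]$ is lower semicontinuous in $u$, and it increases with $J$ to the constant $\dim\mathcal V_u$. By compactness it equals that constant on all of $\mathcal U$ for large $J$. The orthogonal projector $\Pi(u)$ on the solutions of (6) is then infinitely differentiable. The projection above equals $\bar a^T\Psi$, where
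$$\bar a=(\Pi S\Pi+I-\Pi)^{-1}\Pi\Gamma,\qquad\iota_{m,J}=\bar a^T\Gamma .$$
So $\iota_{m,J}$ is continuous, and by compactness again it is positive on $\mathcal U$ for large $J$. Take $a^*=\bar a/\iota_{m,J}$. Its minimality follows from the Cauchy–Schwarz inequality. $\square$

**Proof of Theorem 4.4.** Take $a^*$ from Lemma A.3 for $f_0$, and take $A$ so large that $a^*\in\mathcal A$. In $\mathcal P_n(t,g)$, the functions $G$, $\Gamma$ and $S$ differ from those of $f_0$ by $O(n^{-1/2})$. So Assumption 2.4 holds for large $n$, with constants that do not depend on $(t,g)$, and Theorem 4.2 applies. It remains to find the limit of $n\,\widehat{\mathrm{se}}_j^{\,2}$.

By (A.7) and Lemma A.1, with probability tending to one, $\hat a_T$ satisfies (5) on $[0,1]$ up to $o(1)$, and $\hat Q(\hat a_T)\le\hat Q(a^*)+o(1)$. By (A.2) and the Glivenko–Cantelli theorem, $\hat Q(a)-\mathbb E\sigma_a^2(s)\to0$ uniformly on $\mathcal A$, in probability.

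The ball $\mathcal A$ is compact in $C^m$. Any limit point $a$ of a sequence with these properties solves (5) on $[0,1]$ for $f_0$, and satisfies $\mathbb E\sigma_a^2(s)\le\mathbb E\sigma_{a^*}^2(s)$. Lemma A.3 gives $\sigma_a^2\ge\sigma_{a^*}^2$ pointwise. Since $s$ has full support, the two continuous functions coincide on $[0,1]$. With (A.2), it follows that
$$\max_i\big|\hat\sigma^{-2}_{B(i)}-\iota_{m,J}(s_i)\big|\to0\quad\text{in probability}.$$

As the cells shrink, the conditional mean of $x$ given the cell converges in $L_2$ to $\mathbb E[x\mid s]$. The matrix $\Sigma_N$ of Lemma B.4 therefore converges in probability to $I_{m,J}=\mathbb E[\iota_{m,J}(s)\operatorname{Var}(x\mid s)]$. This limit is positive definite by Assumption 2.3, and hence so is $I_m$. By Lemma B.4,
$$n\,\widehat{\mathrm{se}}_j^{\,2}\to V=(1-\varpi)^{-1}(I_{m,J}^{-1})_{jj}.$$
Finally, $I_{m,J}\to I_m$ by monotone convergence. $\square$

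### A.6 Proposition 2.1

**Proof.** (a) Assumption 2.4(a) follows from Definition 2.2 and the Cauchy–Schwarz inequality. Assumption 2.4(b) follows from Lemma A.3.

(b) If $\iota_m(u)=0$, then $|\partial_eq(e,u)|\le Cf_2(e)$. Integrating over $(e,\infty)$ and over $(-\infty,e)$ shows that both ratios are bounded by $C$.

(c) Suppose $\dot q=c\,\partial_uq$. Evaluating at $\dagger$ gives $cF'(u)=0$, so $c=0$ and $q(\cdot,u)$ is constant on $\mathbb R$, which is impossible. The functions $q$ and $\partial_uq$ are linearly independent, because the second is non-zero and integrates to zero. This proves the first claim.

For normal errors, standardize and let $\varrho$ be the correlation. With $\varphi$ and $\Phi$ the standard normal density and distribution function,
$$q(e,u)=\varphi(e)\,\Phi\big((u+\varrho e)/\sqrt{1-\varrho^2}\big).$$
Since $\varphi(y)/\Phi(y)\le C(1+|y|)$, each derivative in (4) is at most $\exp\{C(1+|e|)\}$ times the denominator, on any compact range of $u$. So the distribution is regular. Part (b) applies, in the right tail if $\varrho\ge0$ and in the left tail otherwise. If $\varrho\ne0$, the derivatives $\partial_u^lq$, $l\ge1$, are a common Gaussian factor times polynomials in $e$ of degree $l-1$. The span in Definition 2.2 then has dimension $m+1$. If $\varrho=0$, it has dimension $2$.

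(d) Let $\pi$ be the density proportional to $1/\cosh(e/\varsigma)$. Cauchy's estimates give $|\pi^{(l)}|\le C\,l!\,\varsigma^{-l}\pi$ with an absolute constant $C$. For $|u|\le3$ define
$$q(e,u)=\frac1{10}\sum_{l\ge0}\pi^{(l)}(e)\,\frac{(u+3)^{2l+1}}{(2l+1)!}.$$
For large $\varsigma$ we have $\pi/20\le\partial_uq\le\pi/5$, and every derivative of $q$ is bounded by a multiple of $\pi$. Also $q(e,-3)=0$ and $F(u)=(u+3)/10$. Put $f(e_1,e)=\partial_uq(e,-e_1)$ for $|e_1|\le3$, put $f(e_1,e)=0.4\,\pi(e)$ for $-4\le e_1<-3$, and put $f=0$ elsewhere. This is a regular density that generates $q$. Termwise differentiation gives $\partial_u^2q=\partial_eq$, and $F''=0$. Hence $\dot q=-\partial_u^2q$, including at $\dagger$, and $\iota_2\equiv0$. $\square$

### A.7 Corollary 4.5

**Proof.** Condition on an $\hat h$ that satisfies (14). Let $\delta=n^{-\kappa}$ and $E=\{|s-u|\le\delta\}$. With probability at least $1-1/n$, every observation lies in $E$. Given this event and their number, the retained observations are i.i.d. from (2), with $w$ conditioned on $E\cap\{s\in[0,1]\}$. Their number is of order $n$ with probability tending to one. So Assumption 2.2 holds, and $\delta=o(1/H)$.

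Let $\mathcal C^-$ and $\mathcal C^+$ be the cell $\mathcal C$ shrunk and enlarged by $\delta$ at each end. Then
$$\{u\in\mathcal C^-\}\cap E\ \subset\ \{s\in\mathcal C\}\cap E\ \subset\ \{u\in\mathcal C^+\},$$
and all three events have probability of order $1/H$. The second inclusion gives the sub-Gaussian bound in Assumption 2.3. Let $\mu$ be the mean of $t^Tx$ given the middle event, so that $|\mu|\le C$. The first inclusion gives
$$\mathbb E\big[(t^Tx-\mu)^2\,\mathbb I\{s\in\mathcal C\}\,\mathbb I_E\big]\ge\underline c/H-C/n,$$
where the contribution of $E^c$ is bounded by the Cauchy–Schwarz inequality. This is the variance bound. Assumption 2.4 follows from Proposition 2.1(a). $\square$

## Appendix II: Technical lemmas and the proofs

**Lemma B.1:** Let $r$ have $M\ge2$ continuous derivatives on a compact interval of length at least one, with $\|r^{(M)}\|\le C$ in the supremum norm. Suppose $K\ge12M^2$ and every point is within $3/K$ of a point where $|r|\le\eta$. Then $\|r\|+K^{-1}\|r'\|\le C'(\eta+K^{-M})$, where $C'$ depends only on $C$ and $M$.

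**Proof.** Let $t=12M^2/K$. Any point lies in a subinterval of length $t$. On that subinterval, the Taylor polynomial of degree $M-1$ at the point is bounded by $\|r\|+Ct^M$. Markov's inequality for polynomials gives $\|r'\|\le2M^2(\|r\|+Ct^M)/t$. Hence
$$\|r\|\le\eta+3\|r'\|/K\le\eta+\tfrac12\big(\|r\|+Ct^M\big),$$
and both bounds follow. $\square$

The remaining lemmas concern a fold of size $N\asymp n$ and assume $\rho\le\underline c$. From Assumption 2.3 they use only the bound on $|x_i|_\infty$ and the last two inequalities. Let $\tilde x_i$ be $x_i$ minus the average of the $x$'s in its cell.

**Lemma B.2:** W.h.p., for all $\Delta\in\mathbb R^p$,
$$\mathbb E_N(\tilde x_i^T\Delta)^2\ge\underline c|\Delta|_2^2-C\lambda_0^2|\Delta|_1^2,\qquad\mathbb E_N(x_i^T\Delta)^2\le C\big(|\Delta|_2^2+\lambda_0^2|\Delta|_1^2\big).$$

**Proof.** Condition on the cells of the observations, and form at least $(N-H)/2\ge N/4$ disjoint pairs within cells. The sum of squares around the cell averages is at least half the sum of squared pair differences. These differences are independent and sub-Gaussian, with second-moment matrices bounded below by $2I/C_0$.

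Fix a small $\varepsilon>0$ and let $k=\lfloor\underline c/\lambda_0^2\rfloor$. Bernstein's inequality and a union bound over nets show the following, with probability at least $1-2e^{-\underline cn}$. On all $2k$-sparse unit vectors, the empirical quadratic form of the differences is within $\varepsilon$ of its expectation.

Lemma 12 in the supplement to Loh and Wainwright (2012) states that a quadratic form bounded in absolute value by $\varepsilon$ on those vectors is bounded by $27\varepsilon(|\Delta|_2^2+|\Delta|_1^2/k)$ everywhere. This proves the first bound. The same argument applied to the $x_i$ proves the second. $\square$

**Lemma B.3:** Let $Y_i=x_i^T\beta^*+\zeta_i+\xi_i$. Suppose that, given the $w_i$, the $\xi_i$ are independent, centered and sub-exponential with a bounded parameter. Put $\bar\zeta^2=\min_\alpha\mathbb E_N(\zeta_i-\alpha_{\mathcal C(i)})^2$. W.h.p., if $\bar\zeta\le1$, the error $\Delta$ of any solution of (7) satisfies
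$$|\Delta|_2\le C(\rho+\bar\zeta),\qquad\lambda_0|\Delta|_1\le C(\rho^2+\bar\zeta^2).$$

**Proof.** Bernstein's inequality gives $|\mathbb E_N\tilde x_i\xi_i|_\infty\le\lambda_1/2$ w.h.p. Minimize (7) over $\alpha$ and compare the solution with $\beta^*$. Bounding the term in $\zeta_i$ by $\frac14\mathbb E_N(\tilde x_i^T\Delta)^2+\bar\zeta^2$, we obtain
$$\tfrac14\mathbb E_N(\tilde x_i^T\Delta)^2+\tfrac12\lambda_1|\Delta|_1\le\bar\zeta^2+2\lambda_1\sqrt{k_2}\,|\Delta|_2 .$$
Hence $\lambda_0|\Delta|_1\le C(\bar\zeta^2+\rho|\Delta|_2)$. Lemma B.2 then gives
$$|\Delta|_2^2\le C\big(\bar\zeta^2+\bar\zeta^4+\rho|\Delta|_2+\rho^2|\Delta|_2^2\big).$$
The last term is absorbed when $\rho$ is small, and both bounds follow. $\square$

**Lemma B.4:** Fix numbers $\hat\sigma_B^2\in[\underline c,C]$ and a unit vector $c$. Let
$$\Sigma_N=\mathbb E_N\big[\hat\sigma_{B(i)}^{-2}\operatorname{Var}(x\mid s\in\mathcal C(i))\big].$$
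W.h.p., program (11) with $c_{t-1}=c$ is feasible, and its value is at most $c^T\Sigma_N^{-1}c+C\lambda_0$. For fixed $p$, its value is also at least $c^T\Sigma_N^{-1}c-O(\lambda_0)$.

**Proof.** Condition on the cells of the observations. The eigenvalues of $\Sigma_N$ are bounded above and away from zero. Let $\theta=\Sigma_N^{-1}c$ and $v_i^*=\hat\sigma_{B(i)}^{-2}\theta^T\tilde x_i$. These weights sum to zero in each cell, and $|v^*|_\infty\le C\sqrt{\log n}$ w.h.p.

Put $x_i^\circ=x_i-\mathbb E[x\mid s\in\mathcal C(i)]$. For a cell with $N_{\mathcal C}\ge1$ observations, let $W_{\mathcal C}=N_{\mathcal C}^{-1/2}\sum_{s_i\in\mathcal C}\hat\sigma_{B(i)}^{-1}x_i^\circ$. Then
$$\mathbb E_Nv_i^*x_i=\mathbb E_N\big[\hat\sigma_{B(i)}^{-2}x_i^\circ x_i^{\circ T}\theta\big]-N^{-1}\sum_{\mathcal C}W_{\mathcal C}W_{\mathcal C}^T\theta .$$
Each coordinate of each term is a sum of independent sub-exponential variables. By Bernstein's inequality, w.h.p. the first term is within $C\lambda_0$ of $c$ in $l_\infty$-norm, and the second has $l_\infty$-norm at most $C(H+\log(p\vee n))/N\le C\lambda_0$. So $v^*$ is feasible. Its objective value satisfies, w.h.p.,
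$$\mathbb E_N\big[\hat\sigma_{B(i)}^{-2}(\theta^T\tilde x_i)^2\big]\le\mathbb E_N\big[\hat\sigma_{B(i)}^{-2}(\theta^Tx_i^\circ)^2\big]\le c^T\theta+C\lambda_0 .$$
Conversely, any feasible $v$ satisfies
$$c^T\theta-\lambda_1|\theta|_1\le\mathbb E_Nv_i\theta^T\tilde x_i\le\big(\mathbb E_N\hat\sigma_{B(i)}^2v_i^2\big)^{1/2}\big(c^T\theta+C\lambda_0\big)^{1/2}.$$
For fixed $p$, the norm $|\theta|_1$ is bounded, which gives the lower bound. $\square$
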